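\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\ThickId}{ThickId}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\id}{id}

\newcommand{\kk}{\Bbbk}
\newcommand{\bT}{\mathbf T}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
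\newcommand{\bJ}{\mathbf J}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\unit}{\mathbf 1}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Connectedness and Descent for Spectra]{Connectedness and Descent for the Spectrum of a Finite Tensor Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakano, Vashaw and Yakimov constructed a comparison map from the noncommutative Balmer spectrum of the stable category of a finite tensor category to the $\Proj$ of the categorical center of its cohomology ring, and conjectured that it is a homeomorphism. We prove an analog of Zariski's connectedness theorem for this map: under a standard finite generation assumption, it is closed and all of its fibers are connected. No braiding is needed and the characteristic is arbitrary. It follows that the conjecture is equivalent to a statement about the growth of projective resolutions, and that it suffices to classify thick ideals up to a finite ambiguity.

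As applications, we show that the conjecture holds for a group-graded category if and only if it holds for the neutral component, and that it is inherited by de-equivariantizations by arbitrary finite group schemes. The conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From support data to the comparison map}\label{ss:intro1}
In \cite{NVY1}, Nakano, Vashaw and Yakimov extended Balmer's tensor triangular geometry \cite{Balmer1} to monoidal triangulated categories (M$\Delta$Cs) without a braiding. Their main examples are the stable categories $\bK=\underline{\bT}$ of finite tensor categories $\bT$. Their method for computing the spectrum $\Spc\bK$ of prime thick ideals starts from a support theory on a larger category of non-compact objects, and such a theory has to be supplied in each case.

The same authors later proposed a uniform answer \cite{NVY3}. The cohomology ring $\Ext^\bullet(\unit,\unit)$ acts on each object from the left and from the right, and its \emph{categorical center} $C^\bullet$ consists of the classes for which the two actions agree on all simple objects. There is a continuous \emph{comparison map}
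\[
\rho:\Spc\bK\to\Proj C^\bullet,\qquad \bP\mapsto\langle g\in C^\bullet:\cone(g)\notin\bP\rangle .
\]
Conjecture E of \cite{NVY3}, which we call the \emph{spectrum conjecture}, asserts that $\rho$ is a homeomorphism and that the thick ideals of $\bK$ correspond to the specialization closed subsets of $\Proj C^\bullet$.

Throughout, the base field $\kk$ is algebraically closed, and all finite tensor categories are assumed to satisfy the following condition.
\smallskip
\begin{enumerate}
\item[(F)] The algebra $C^\bullet$ is finitely generated, and $\Ext^\bullet(X,Y)$ is a finitely generated $C^\bullet$-module for all $X,Y\in\bT$.
\end{enumerate}
\smallskip
For braided categories this is the finite generation conjectured by Etingof and Ostrik \cite{EO}. In general it holds whenever the Drinfeld center of $\bT$ has finitely generated cohomology; see \cite{NPl} and \cite[Section 1.5]{NVY3}.

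Spectra have been computed for finite group schemes \cite{FP,BIKP}, the Benson--Witherspoon Hopf algebras \cite{NVY1}, quantum complete intersections and quantum Borel algebras of type $A$ \cite{NP}, and certain Drinfeld doubles \cite{FN}, among other families. Each computation relies on special features of the family. For a general $\bT$ satisfying (F), it is known that $\rho$ is surjective \cite[Theorem B]{NVY3}, so the problem is to understand its fibers. The present paper rests on two observations.
\begin{enumerate}
\item[$\bullet$] A decomposition of a fiber of $\rho$ gives an idempotent in a completion of the cohomology ring. Because the ideals involved are \emph{two-sided}, this idempotent acts in the same way from the left and from the right. It therefore lies in a completion of the categorical center, which is a local ring.
\vskip .1cm
\item[$\bullet$] Once the fibers are known to be connected, one only has to rule out \emph{inclusions} between the primes in a fiber. That problem is insensitive to finite symmetries, and can be moved from one category to another without comparing their categorical centers.
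\end{enumerate}

\subsection{The connectedness theorem}
For $X\in\bK$, let $V(X)=\{\bP\in\Spc\bK:X\notin\bP\}$, and let $W(X)\subseteq\Proj C^\bullet$ be the support of $\Ext^\bullet(X,X)$.

\begin{theorem}\label{T:A}
Let $\bT$ be a finite tensor category satisfying {\rm (F)}.
\begin{enumerate}
\item[(a)] The map $\rho$ is closed, and $\rho(V(X))=W(X)$ for all $X\in\bK$.
\item[(b)] Every fiber of $\rho$ is nonempty and connected.
\end{enumerate}
\end{theorem}

Thus $\Proj C^\bullet$ is always the topological quotient of $\Spc\bK$ obtained by collapsing connected subspaces. Suppose, for example, that the simple objects of $\bT$ form a group $\Pi$. Then $C^\bullet$ is the ring of $\Pi$-invariants in cohomology, and Theorem~\ref{T:A} says that the space of $\Pi$-orbits proposed at the end of \cite[Section 8]{NVY1} agrees with the spectrum up to such a collapse.

\subsection{Criteria for the classification of thick ideals}
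The \emph{complexity} $\cx(X)$ of an object is the polynomial rate of growth of its minimal projective resolution. For a prime ideal $\bP$ of $\bK$, set
\[
\cx(\bP)=\min\{\cx(X):X\notin\bP\}.
\]

\begin{theorem}\label{T:B}
The following are equivalent for a finite tensor category satisfying {\rm (F)}.
\begin{enumerate}
\item[(a)] The map $\rho$ is a homeomorphism.
\item[(b)] The map $\bI\mapsto\bigcup_{X\in\bI}W(X)$ is an isomorphism of ordered monoids from the thick ideals of $\bK$ to the specialization closed subsets of $\Proj C^\bullet$.
\item[(c)] If $\bP\subsetneq\bP'$ are prime ideals, then $\rho(\bP)\neq\rho(\bP')$.
\item[(d)] If $\bP\subsetneq\bP'$ are prime ideals, then $\cx(\bP)<\cx(\bP')$.
\end{enumerate}
\end{theorem}

We say that \emph{the spectrum conjecture holds for} $\bT$ when these conditions are satisfied. Condition (d) does not mention a cohomology ring. Unlike the hypotheses of \cite[Theorem 6.2.1]{NVY1} and \cite[Theorem D]{NVY3}, it does not involve non-compact objects either. From it we derive Theorem~\ref{T:finite}, which says, roughly, that the conjecture holds as soon as the support variety of an object determines the ideal that it generates up to finitely many operations of finite order.

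\subsection{Applications}
The criteria give the following permanence properties.

\begin{theorem}\label{T:C}
Assume that all of the finite tensor categories below satisfy {\rm (F)}.
\begin{enumerate}
\item[(a)] Let $\bT=\bigoplus_{\gamma\in\Gamma}\bT_\gamma$ be graded by a finite group. The spectrum conjecture holds for $\bT$ if and only if it holds for $\bT_e$.
\item[(b)] Let $\bT_\Gamma$ be the de-equivariantization of $\bT$ by a finite group scheme $\Gamma$. If the spectrum conjecture holds for $\bT$, then it holds for $\bT_\Gamma$.
\item[(c)] The converse of {\rm (b)} holds if $\Gamma$ is a finite group whose order is invertible in $\kk$.
\end{enumerate}
\end{theorem}

In characteristic zero, the conjecture is therefore invariant under graded extension, equivariantization, and the inverses of both operations. In any characteristic it is unaffected by a modification of a graded category that preserves the neutral component, such as twisting the associator by a $3$-cocycle of the grading group.

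\subsection{Earlier work and the remaining problem}
In the symmetric setting, the comparison map is due to Balmer \cite{Balmer3}, as is the general principle that a disconnected support leads to a direct sum decomposition \cite{Balmer2}. The latter goes back to Carlson's theorem for group algebras, whose version for finite tensor categories is in \cite{BPW}. Sanders \cite{Sanders} proved an analog of Zariski's connectedness theorem for fully faithful functors between symmetric tensor triangulated categories. Our use of Koszul towers to compute completions is standard. The step specific to the noncommutative setting is the comparison of the left and right actions in Proposition~\ref{P:indec}.

Huang and Vashaw \cite{HV} described the spectra of crossed products and equivariantizations in terms of the spectrum of the category being acted on. Their work is the closest precedent for Theorem~\ref{T:C}(c) and for the passage from $\bT_e$ to $\bT$. Part (b) and the other half of (a) go in the opposite direction.

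We do not prove the spectrum conjecture in general. What remains is exactly condition (c) of Theorem~\ref{T:B}. Remark~\ref{R:sharp} shows that this condition is not a consequence of the formal properties used in the proof of Theorem~\ref{T:A}.

\section{Thick ideals and the comparison map}

In this section we collect the facts about ideals and cohomology that are needed later. An \emph{ideal} will always mean a thick two-sided ideal. The ideal generated by a class $\mathcal S$ is denoted by $\langle\mathcal S\rangle$. It is the thick subcategory generated by the objects $U\otimes X\otimes U'$ with $X\in\mathcal S$. The thick subcategory generated by $\mathcal S$ is denoted by $\thick(\mathcal S)$.

\subsection{Ideals of a rigid M$\Delta$C}\label{ss:ideals}
In this subsection, $\bK$ is any essentially small M$\Delta$C in which all objects have left and right duals and which is generated, as a thick subcategory, by an object $G$. When $\bK=\underline\bT$, we take $G$ to be the direct sum of the simple objects. Write
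\[
X\wedge Y=X\otimes G\otimes Y .
\]
We will use the inclusion
\begin{equation}\label{E:MKN}
\langle\mathcal M\rangle\otimes\langle\mathcal N\rangle\subseteq\langle\mathcal M\otimes\bK\otimes\mathcal N\rangle=\langle\mathcal M\otimes G\otimes\mathcal N\rangle
\end{equation}
of \cite[Lemma 3.1.2]{NVY1}. By \cite[Theorem 3.2.2]{NVY1}, a proper ideal $\bP$ is prime if and only if $X\wedge Y\in\bP$ implies $X\in\bP$ or $Y\in\bP$. Hence $V(X\wedge Y)=V(X)\cap V(Y)$. The closed subsets of $\Spc\bK$ are the intersections of sets $V(X)$. The next two lemmas are known (cf.\ \cite{NVY1,NVY2}), and we include their short proofs.

\begin{lemma}\label{L:rigid}
Let $X,Y\in\bK$ and let $\bI,\bJ$ be ideals.
\begin{enumerate}
\item[(a)] $\langle\bI\otimes\bJ\rangle=\bI\cap\bJ$ and $\langle X\wedge Y\rangle=\langle X\rangle\cap\langle Y\rangle$.
\item[(b)] If $\bI\cap\bJ=0$, then $\Hom(X,Y)=0$ for all $X\in\bI$ and $Y\in\bJ$.
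\end{enumerate}
\end{lemma}

\begin{proof}
Each object $Z$ is a direct summand of $Z\otimes Z^*\otimes Z$. Together with \eqref{E:MKN}, this gives (a). Since $X^*$ is a summand of $X^*\otimes X\otimes X^*$, in (b) we have $Y\otimes X^*\in\bI\cap\bJ$. Thus $\Hom(X,Y)\cong\Hom(\unit,Y\otimes X^*)=0$.
\end{proof}

\begin{lemma}\label{L:compact}
\begin{enumerate}
\item[(a)] Every ideal is the intersection of the prime ideals containing it.
\item[(b)] If $\bigcap_iV(X_i)\subseteq\bigcup_jV(Y_j)$, then the same inclusion holds for finite subfamilies of the $X_i$ and the $Y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be a nonempty class closed under $\wedge$, and let $\bI$ be an ideal disjoint from $\mathcal M$. By Zorn's lemma, there is an ideal $\bP\supseteq\bI$ that is maximal among those disjoint from $\mathcal M$. If $X,Y\notin\bP$, then $\langle\bP,X\rangle$ and $\langle\bP,Y\rangle$ contain objects $M_1$ and $M_2$ of $\mathcal M$. By \eqref{E:MKN}, $M_1\wedge M_2\in\langle\bP,X\wedge Y\rangle$, so $X\wedge Y\notin\bP$. Thus $\bP$ is prime.

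For (a), apply this to an object $X\notin\bI$ and its $\wedge$-powers, all of which generate $\langle X\rangle$. For (b), let $\mathcal M$ consist of the finite $\wedge$-products of $\unit$ and the $X_i$, and let $\bI$ be generated by the $Y_j$. By hypothesis, no prime contains $\bI$ and avoids $\mathcal M$. So some member of $\mathcal M$ lies in $\bI$, and hence in the ideal generated by finitely many of the $Y_j$.
\end{proof}

\subsection{The two actions of cohomology}
From now on $\bK=\underline\bT$, where $\bT$ is a non-semisimple finite tensor category satisfying (F). Passing to even degrees does not change $\Proj$, and it removes all signs. We therefore work with the commutative ring
\[
R=\bigoplus_{i\geq0}\Ext^{2i}(\unit,\unit).
\]
A homogeneous element $g\in R$ of degree $d$ gives morphisms
\[
\ell_X(g)=g\otimes\id_X\quad\text{and}\quad r_X(g)=\id_X\otimes g
\]
from $X$ to $\Sigma^dX$. Both are natural in $X$ and compatible with $\Sigma$. In particular, they commute with each other. They also satisfy
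\begin{equation}\label{E:lr}
\ell_{X\otimes Y}(g)=\ell_X(g)\otimes\id_Y,\qquad r_{X\otimes Y}(g)=\id_X\otimes r_Y(g).
\end{equation}
Unless stated otherwise, $R$ acts through $\ell$. The even part $C$ of the categorical center is defined by the exact sequence of $C$-modules
\begin{equation}\label{E:center}
0\longrightarrow C\longrightarrow R\xrightarrow{\ \ell_G-r_G\ }\Ext^\bullet(G,G).
\end{equation}
We identify $\Proj C$ with $\Proj C^\bullet$.

For $g\in R$ homogeneous of positive degree, put $X/g=\cone(g)\otimes X$, which is a cone of $\ell_X(g)$. Let $\bN(g)$ be the class of objects $X$ of $\bK$ for which $\ell_X(g)$ is nilpotent.

\begin{lemma}\label{L:N}
Let $g,h\in R$ be homogeneous of positive degree.
\begin{enumerate}
\item[(a)] $\bN(g)$ is a thick right ideal containing every $X/g$.
\item[(b)] $X/gh\in\thick(X/g,X/h)$. If $X\in\bN(g)$, then $X\in\thick(X/g)$.
\item[(c)] If $g\in C$, then $\ell_X(g)$ is nilpotent if and only if $r_X(g)$ is, and $\bN(g)=\langle\cone(g)\rangle$.
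\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta:\id\to\Sigma^d$ be a natural transformation compatible with $\Sigma$. If $\eta^m$ and $\eta^n$ vanish on two terms of a distinguished triangle, then $\eta^{m+n}$ vanishes on the third. So the objects on which $\eta$ is nilpotent form a thick subcategory. With \eqref{E:lr}, this shows that $\bN(g)$ is a thick right ideal. The long exact sequence of the triangle defining $X/g$ shows that $g^2$ acts as zero on $X/g$. This proves (a).

The first claim in (b) follows from the octahedral axiom. If $\ell_X(g^n)=0$, then a shift of $X$ is a summand of $X/g^n$, which gives the second.

For (c), note that $\ell(g)-r(g)$ vanishes on $G$, so it is nilpotent on every object. As $\ell(g)$ and $r(g)$ commute, one is nilpotent on $X$ if and only if the other is. By \eqref{E:lr}, $\bN(g)$ is then also a left ideal. It is generated by $\cone(g)$ by (a) and (b).
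\end{proof}

Let $\bP$ be a prime ideal, and consider the homogeneous elements $g\in C$ of positive degree with $\bN(g)\not\subseteq\bP$. We have $\bN(g)\cap\bN(h)\subseteq\bN(g+h)$ when $g$ and $h$ have the same degree, and $\bN(gh)$ is the ideal generated by $\bN(g)$ and $\bN(h)$. So these elements are exactly the homogeneous elements of positive degree in a prime ideal of $C$. This is the ideal $\rho(\bP)$ of \cite{NVY3}. Thus
\begin{equation}\label{E:rho}
g\in\rho(\bP)\iff\cone(g)\notin\bP\iff\bN(g)\not\subseteq\bP .
\end{equation}
By (F), an object on which a set of homogeneous generators of $C$ acts nilpotently has finite projective dimension, and is therefore zero in $\bK$. Hence $\rho(\bP)$ is not the irrelevant ideal. The map $\rho:\Spc\bK\to\Proj C$ is continuous by \eqref{E:rho}.

\subsection{Supports and complexity}
Let $W_R(X)\subseteq\Proj R$ and $W(X)\subseteq\Proj C$ be the supports of $\Ext^\bullet(X,X)$. The second is the image of the first under the finite map $\Proj R\to\Proj C$. A homogeneous element $g$ of positive degree vanishes on the support of $X$ if and only if $X\in\bN(g)$. By \cite[Theorem 4.1]{BPW}, complexity equals the dimension of the affine support variety. Therefore
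\begin{equation}\label{E:cx}
\cx(X)=\dim W_R(X)+1=\dim W(X)+1\qquad\text{for }X\neq0\text{ in }\bK .
\end{equation}

\section{The local category at a prime}

In this section we fix $\fp\in\Proj C$. We describe the fiber $\rho^{-1}(\fp)$ inside a localization of $\bK$, and compute completed morphism spaces there.

\subsection{Localization}
Let $\bJ_\fp$ be the union of the ideals $\bN(g)$, where $g$ runs over the homogeneous elements of $C\setminus\fp$ of positive degree. The union is directed, so $\bJ_\fp$ is an ideal. It consists of the objects $X$ with $\fp\notin W(X)$. The Verdier quotient
\[
\bL=\bK/\bJ_\fp
\]
is an M$\Delta$C to which Section~\ref{ss:ideals} applies. Its spectrum is the subspace of $\Spc\bK$ formed by the primes containing $\bJ_\fp$.

If $s:Y\to Y'$ has its cone in $\bN(g)$, then $\ell_Y(g^n)$ factors through $s$ for large $n$. Conversely, the cone of $\ell_Y(g)$ lies in $\bN(g)$. As in \cite[Theorem 3.6]{Balmer3}, it follows that
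\begin{equation}\label{E:loc}
\Hom_\bL(X,Y)=\big(\Ext^\bullet(X,Y)_\fp\big)_0 ,
\end{equation}
the degree zero part of the homogeneous localization. Put
\[
A=(C_\fp)_0\qquad\text{and}\qquad B=(R_\fp)_0=\End_\bL(\unit).
\]
Then $A$ is the local ring of $\Proj C$ at $\fp$, so it is noetherian. We denote its maximal ideal by $\fm$ and fix generators $a_1,\dots,a_s$ of $\fm$. By (F), every $\Hom_\bL(X,Y)$ is a finitely generated $A$-module. The ring $B$ acts on $\bL$ through both $\ell$ and $r$. Localizing \eqref{E:center} gives an exact sequence of finitely generated $A$-modules
\begin{equation}\label{E:centerloc}
0\longrightarrow A\longrightarrow B\xrightarrow{\ \delta\ }\End_\bL(G),\qquad\delta(b)=\ell_G(b)-r_G(b).
\end{equation}

For $a\in A$, the proof of Lemma~\ref{L:N} shows that $\ell(a)$ and $r(a)$ are nilpotent on the same objects of $\bL$, and that these objects form the ideal $\langle\cone(a)\rangle$. Let $\bF$ be the ideal of objects of $\bL$ on which every element of $\fm$ is nilpotent. By Lemma~\ref{L:rigid}(a),
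\[
\bF=\langle Q\rangle,\qquad\text{where }Q=\cone(a_1)\wedge\dots\wedge\cone(a_s).
\]
If $\fm=0$, we take $s=0$ and $Q=\unit$.

\begin{lemma}\label{L:fiber}
The fiber $\rho^{-1}(\fp)$ is the subspace $V(Q)$ of $\Spc\bL$.
\end{lemma}

\begin{proof}
By \eqref{E:rho}, $\rho(\bP)\subseteq\fp$ if and only if $\bP\supseteq\bJ_\fp$. For such $\bP$, equality holds if and only if $\cone(g)\notin\bP$ for all homogeneous $g\in\fp$ of positive degree. Every element of $\fm$ is a fraction whose numerator is such a $g$, and a power of every such $g$ is the numerator of an element of $\fm$. The denominators are invertible in $\bL$. So the condition says that $\cone(a)\notin\bP$ for all $a\in\fm$. Since $\bF\subseteq\langle\cone(a)\rangle$ for $a\in\fm$, this is equivalent to $Q\notin\bP$.
\end{proof}

\subsection{Koszul towers}
For each $a=a_i$ and $n\geq1$, choose a morphism of distinguished triangles in $\bL$:
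\[
\begin{tikzcd}
\unit\arrow[r,"a^{n+1}"]\arrow[d,"a"]&\unit\arrow[r]\arrow[d,equal]&\cone(a^{n+1})\arrow[r]\arrow[d]&\Sigma\unit\arrow[d,"a"]\\
\unit\arrow[r,"a^n"]&\unit\arrow[r]&\cone(a^n)\arrow[r]&\Sigma\unit .
\end{tikzcd}
\]
Taking tensor products gives a tower of objects of $\bF$,
\[
Q_n=\cone(a_s^n)\otimes\dots\otimes\cone(a_1^n),
\]
together with compatible morphisms $u_n:\unit\to Q_n$ such that $u_n\circ a_i^n=0$ for all $i$. We write $\widehat M$ for the $\fm$-adic completion of an $A$-module $M$.

\begin{lemma}\label{L:tower}
\begin{enumerate}
\item[(a)] Every morphism $\unit\to Z$ with $Z\in\bF$ factors through some $u_n$.
\item[(b)] For all $X,Y\in\bL$, the morphisms $u_n\otimes\id_Y$ induce an isomorphism
\[
\Hom_\bL(X,Y)\widehat{\phantom{m}}\ \cong\ \varprojlim_n\Hom_\bL(X,Q_n\otimes Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $n$ with $\ell_Z(a_i^n)=0$ for all $i$. Any morphism $Y\to Z$ is then killed by $a_i^n$, so it extends along $Y\to\cone(a_i^n)\otimes Y$. Apply this for $i=1,\dots,s$ in turn.

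(b) Put $M=\Hom_\bL(X,Y)$ and $Y^j_n=\cone(a_j^n)\otimes\dots\otimes\cone(a_1^n)\otimes Y$. We show by induction on $j$ that the maps
\[
M/(a_1^n,\dots,a_j^n)M\longrightarrow\Hom_\bL(X,Y^j_n)
\]
form an isomorphism of pro-modules. The case $j=0$ is clear. For $j\geq1$, put $a=a_j$. There are exact sequences, compatible with the transition maps,
\[
0\to\Hom_\bL(X,Y^{j-1}_n)/a^n\to\Hom_\bL(X,Y^j_n)\to T_n\to0,
\]
where $T_n$ is the submodule of $H_n=\Hom_\bL(X,\Sigma Y^{j-1}_n)$ killed by $a^n$. For $n'\geq n$, the transition map $T_{n'}\to T_n$ is $a^{n'-n}$ times the restriction of $H_{n'}\to H_n$. The image of this restriction lies in the $a$-power torsion of the noetherian module $H_n$, which is killed by a fixed power of $a$. Thus $T_{n'}\to T_n$ is zero for $n'\gg n$, and the tower $(T_n)$ is pro-zero.

An isomorphism of pro-modules remains one after its $n$th terms are reduced modulo $a^n$. By the induction hypothesis, the tower on the left is therefore pro-isomorphic to $M/(a_1^n,\dots,a_j^n)M$. This completes the induction. Taking $j=s$ and passing to the limit proves (b).
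\end{proof}

\section{The connectedness theorem}

In this section we prove Theorem~\ref{T:A}. We keep the notation of the previous section.

\subsection{Indecomposability of $\bF$}
If $Z\in\bF$, then $\ell_Z$ and $r_Z$ both kill $\fm^NB$ for large $N$. They therefore extend to ring homomorphisms $\widehat B\to\End_\bL(Z)$. The extensions are natural in $Z$, and they satisfy $\ell_{Z\otimes Y}=\ell_Z\otimes\id_Y$ and $r_{Y\otimes Z}=\id_Y\otimes r_Z$ for all $Y\in\bL$.

\begin{proposition}\label{P:indec}
Let $\bI_1$ and $\bI_2$ be ideals of $\bL$ such that $\bI_1\cap\bI_2=0$ and $\langle\bI_1,\bI_2\rangle=\bF$. Then $\bI_1=0$ or $\bI_2=0$.
\end{proposition}

\begin{proof}
(1) \emph{The projection onto $\bI_1$.} By Lemma~\ref{L:rigid}(b), there are no nonzero morphisms between $\bI_1$ and $\bI_2$ in either direction. So the objects $Z_1\oplus Z_2$ with $Z_j\in\bI_j$ form a triangulated subcategory, which is closed under tensoring on both sides. Its closure under direct summands is an ideal, and hence equals $\bF$.

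For $Z\in\bF$, choose $\iota:Z\to Z_1\oplus Z_2$ with a retraction $\pi$. Put $e_Z=\pi p\iota$, where $p$ is the idempotent of $Z_1\oplus Z_2$ that projects onto $Z_1$. Let $f:Z\to Z'$ be a morphism in $\bF$, and make such choices for $Z'$ as well. The morphism $\iota'f\pi$ is diagonal, so
\[
e_{Z'}f=\pi'p'(\iota'f\pi)\iota=\pi'(\iota'f\pi)p\iota=fe_Z .
\]
Thus $e$ is independent of the choices and is a natural endomorphism of the identity functor of $\bF$. It is idempotent, it is the identity on $\bI_1$, and it is zero on $\bI_2$. Since both ideals are two-sided,
\begin{equation}\label{E:e}
e_{Z\otimes Y}=e_Z\otimes\id_Y\quad\text{and}\quad e_{Y\otimes Z}=\id_Y\otimes e_Z\qquad\text{for }Z\in\bF,\ Y\in\bL .
\end{equation}

(2) \emph{The projection is given by an element of $\widehat B$.} The morphisms $e_{Q_n}u_n$ are compatible with the transition maps. By Lemma~\ref{L:tower}(b) with $X=Y=\unit$, they define an element $\varepsilon\in\widehat B$. For $b\in B$ we have $u_nb=\ell_{Q_n}(b)u_n=r_{Q_n}(b)u_n$. Approximating $\varepsilon$ by elements of $B$ gives
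\[
e_{Q_n}u_n=\ell_{Q_n}(\varepsilon)u_n=r_{Q_n}(\varepsilon)u_n .
\]
By naturality and Lemma~\ref{L:tower}(a), it follows that
\begin{equation}\label{E:ef}
e_Zf=\ell_Z(\varepsilon)f=r_Z(\varepsilon)f\qquad\text{for all }Z\in\bF\text{ and }f:\unit\to Z .
\end{equation}
Apply \eqref{E:ef} to $\coev:\unit\to Z\otimes Z^*$. By \eqref{E:e},
\[
(e_Z\otimes\id_{Z^*})\circ\coev=(\ell_Z(\varepsilon)\otimes\id_{Z^*})\circ\coev ,
\]
and so $e_Z=\ell_Z(\varepsilon)$ by adjunction. Applying \eqref{E:ef} to the coevaluation $\unit\to{}^*Z\otimes Z$ for the other dual gives $e_Z=r_Z(\varepsilon)$ in the same way. Hence
\begin{equation}\label{E:central}
\ell_Z(\varepsilon)=e_Z=r_Z(\varepsilon)\qquad\text{for all }Z\in\bF .
\end{equation}
In particular $\ell_{Q_n}(\varepsilon^2-\varepsilon)u_n=0$ for all $n$, so $\varepsilon^2=\varepsilon$ by Lemma~\ref{L:tower}(b).

(3) \emph{The element $\varepsilon$ lies in $\widehat A$.} Completing \eqref{E:centerloc} gives an exact sequence
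\[
0\longrightarrow\widehat A\longrightarrow\widehat B\xrightarrow{\ \widehat\delta\ }\End_\bL(G)\widehat{\phantom{m}} .
\]
Fix $n$, and put $Z=Q_n\otimes G$ and $f=u_n\otimes\id_G:G\to Z$. Choose $N$ such that $\ell_Z$ and $r_Z$ kill $\fm^NB$, and choose $b\in B$ congruent to $\varepsilon$ modulo $\fm^N\widehat B$. The image of $\widehat\delta(\varepsilon)$ in $\Hom_\bL(G,Z)$ is
\[
f\circ\big(\ell_G(b)-r_G(b)\big)=\big(\ell_Z(b)-r_Z(b)\big)\circ f=\big(\ell_Z(\varepsilon)-r_Z(\varepsilon)\big)\circ f,
\]
which vanishes by \eqref{E:central}. This holds for every $n$, so $\widehat\delta(\varepsilon)=0$ by Lemma~\ref{L:tower}(b). Thus $\varepsilon$ is an idempotent of the local ring $\widehat A$, and it equals $0$ or $1$. By \eqref{E:central}, $\bI_1=0$ in the first case and $\bI_2=0$ in the second.
\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}
(a) If $\fp\notin W(X)$, then $X\in\bJ_\fp$, so $V(X)$ does not meet $\rho^{-1}(\fp)$. Suppose that $\fp\in W(X)$. Then $\End_\bL(X)$ is a nonzero finitely generated $A$-module, so its completion is nonzero. By Lemma~\ref{L:tower}(b), $Q_n\otimes X\neq0$ for some $n$. By Lemma~\ref{L:compact}(a), some prime of $\bL$ does not contain this object. That prime contains neither $X$ nor $\bF$, so it lies in $V(X)\cap\rho^{-1}(\fp)$ by Lemma~\ref{L:fiber}. Hence $\rho(V(X))=W(X)$.

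Any closed subset of $\Spc\bK$ can be written as $\bigcap_iV(X_i)$, where the family $(X_i)$ is nonempty and closed under $\wedge$. Suppose that $\fp\in\bigcap_iW(X_i)$. Then $V(Q)\cap V(X_i)\neq\varnothing$ in $\Spc\bL$ for every $i$, so $V(Q)\cap\bigcap_iV(X_i)\neq\varnothing$ by Lemma~\ref{L:compact}(b). It follows that $\rho(\bigcap_iV(X_i))=\bigcap_iW(X_i)$, which is closed.

(b) The fibers are nonempty by (a) with $X=\unit$. Suppose that $\rho^{-1}(\fp)=V(Q)$ is the disjoint union of closed subsets $D_1$ and $D_2$. Each $D_j$ is an intersection of sets $V(X)$ in $\Spc\bL$. By Lemma~\ref{L:compact}(b), there are objects $X_1,X_2$ with
\[
D_j\subseteq V(Q\wedge X_j)\quad\text{and}\quad V(Q\wedge X_1)\cap V(Q\wedge X_2)=\varnothing .
\]
Put $\bI_j=\langle Q\wedge X_j\rangle\subseteq\bF$. Every prime of $\bL$ contains $\bI_1$ or $\bI_2$, and every prime containing both of them contains $Q$. By Lemma~\ref{L:compact}(a), $\bI_1\cap\bI_2=0$ and $\langle\bI_1,\bI_2\rangle=\bF$. Proposition~\ref{P:indec} shows that some $\bI_j$ is zero, and the corresponding $D_j$ is empty. \qed

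\begin{remark}\label{R:sharp}
The proof uses only rigidity, the existence of a generator, and finite generation over the center. These properties do not force the fibers to be points. For example, they hold for the $2$-periodic perfect derived category of $\mathbb P^1$. There $R$ is a polynomial ring in one variable, so $\Proj R$ is a point. The spectrum is not a point, because the structure sheaves of two distinct closed points have zero tensor product. A proof of the spectrum conjecture must therefore use more of the structure of $\bT$.
\end{remark}

\section{Criteria for the classification of thick ideals}

In this section we prove Theorem~\ref{T:B}, and then deduce a criterion that allows a finite ambiguity.

\subsection{The complexity of a prime ideal}
For a closed subset $D\subseteq\Proj C$ defined by homogeneous elements $g_1,\dots,g_m$ of positive degree, put
\[
K_D=\cone(g_1)\wedge\dots\wedge\cone(g_m).
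\]
By \eqref{E:rho} and Theorem~\ref{T:A},
\begin{equation}\label{E:real}
V(K_D)=\rho^{-1}(D)\qquad\text{and}\qquad W(K_D)=D .
\end{equation}

\begin{lemma}\label{L:cxP}
For every prime ideal $\bP$ of $\bK$, we have $\cx(\bP)=\dim C/\rho(\bP)$.
\end{lemma}

\begin{proof}
Let $D$ be the closure of $\rho(\bP)$ in $\Proj C$. If $X\notin\bP$, then $W(X)\supseteq D$ by Theorem~\ref{T:A}(a). Equality holds for $X=K_D$, which is not in $\bP$. Now apply \eqref{E:cx}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:B}}
By Theorem~\ref{T:A}, $\rho$ is a continuous closed surjection. So (a) is equivalent to the injectivity of $\rho$.

(a)$\Rightarrow$(b) We have $V(X)=\rho^{-1}(W(X))$ for all $X$. Suppose that $W(X)\subseteq\bigcup_{Y\in\bI}W(Y)$. Then every prime containing $\bI$ contains $X$, so $X\in\bI$ by Lemma~\ref{L:compact}(a). The map in (b) is therefore an order embedding. A specialization closed subset $S$ is the image of the ideal $\{X:W(X)\subseteq S\}$, by \eqref{E:real}. An order isomorphism preserves intersections, and by Lemma~\ref{L:rigid}(a) the product of two ideals is their intersection.

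(b)$\Rightarrow$(a) Suppose that $\rho(\bP)=\rho(\bP')$, and let $D$ be the closure of this point. If $X\notin\bP$, then $X\wedge K_D\notin\bP$, so $W(X\wedge K_D)=D$. By (b), $K_D\in\langle X\wedge K_D\rangle\subseteq\langle X\rangle$. As $K_D\notin\bP'$, we get $X\notin\bP'$. By symmetry $\bP=\bP'$.

(a)$\Rightarrow$(c) This is clear.

(c)$\Rightarrow$(a) Fix $\fp$, and consider the fiber $V(Q)\subseteq\Spc\bL$. Let $X\in\bL$, and let $\bP\in V(Q)$ be a prime containing $X$. The set $\bigcap_{Z\notin\bP}V(Z)$ consists of the primes of $\bL$ contained in $\bP$. All of these lie in $V(Q)$, so by (c) the only one is $\bP$ itself. This set is therefore disjoint from $V(X)$. By Lemma~\ref{L:compact}(b), there is an object $Z_\bP\notin\bP$ with $V(Z_\bP)\cap V(X)=\varnothing$.

As $\bP$ varies, the sets $V(Z_\bP)$ and $V(X)$ cover $V(Q)$. By Lemma~\ref{L:compact}(b) again, finitely many of them suffice. Hence $V(Q)\cap V(X)$ is both open and closed in $V(Q)$. Since $V(Q)$ is connected by Theorem~\ref{T:A}(b), the object $X$ belongs to all primes in the fiber or to none of them. As $X$ was arbitrary, the fiber is a single point.

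(c)$\Leftrightarrow$(d) If $\bP\subseteq\bP'$, then $\rho(\bP')\subseteq\rho(\bP)$. The latter inclusion is strict if and only if $\dim C/\rho(\bP)<\dim C/\rho(\bP')$. Now apply Lemma~\ref{L:cxP}. \qed

\subsection{Classification up to a finite ambiguity}
The next theorem is stated in terms of the ordinary support $W_R$, so it can be applied without computing the categorical center. We write $\ThickId(\bK)$ for the set of ideals of $\bK$.

\begin{theorem}\label{T:finite}
Let $\Theta$ be a nonempty finite set of order preserving maps $\ThickId(\bK)\to\ThickId(\bK)$ with the following properties.
\begin{enumerate}
\item[(i)] For each $\theta\in\Theta$ there is an $m\geq1$ such that $\bI\subseteq\theta^m(\bI)$ for all ideals $\bI$.
\item[(ii)] If $\bI$ is an ideal, $Z'\in\bigcap_{\theta\in\Theta}\theta(\bI)$, and $W_R(Z)=W_R(Z')$, then $Z\in\bI$.
\end{enumerate}
Then the spectrum conjecture holds for $\bT$.
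\end{theorem}

\begin{proof}
We verify condition (d) of Theorem~\ref{T:B}. Let $\bP\subseteq\bP'$ be primes with $\cx(\bP)=\cx(\bP')=c$. We must show that $\bP=\bP'$.

(1) We first find an object $Z\notin\bP'$ whose support $W_R(Z)$ lies in an irreducible closed set of dimension at most $c-1$. Choose $Z_0\notin\bP'$ of complexity $c$. Consider the proper homogeneous ideals $\fq$ of $R$ which contain the annihilator of $\Ext^\bullet(Z_0,Z_0)$ and which act nilpotently on some object $Z\notin\bP'$. The annihilator itself is such an ideal. Take a maximal one, together with a corresponding object $Z$.

Suppose that $gh\in\fq$, where $g$ and $h$ are homogeneous of positive degree. By Lemma~\ref{L:N}(b), $Z\in\thick(Z/g,Z/h)$, so we may assume that $Z/g\notin\bP'$. The ideal $\fq+(g)$ acts nilpotently on $Z/g$, so $g\in\fq$ by maximality. Thus $\fq$ is prime. It is not the irrelevant ideal, because $Z\neq0$. Let $D$ be its closure in $\Proj R$. Then $W_R(Z)\subseteq D\subseteq W_R(Z_0)$, and so $\dim D\leq c-1$.

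(2) We claim that $\bigcap_\theta\theta(\bP')\subseteq\bP$. If not, choose an object $X$ of the intersection that is not in $\bP$, and put $Z'=Z\wedge X$. Since $Z\notin\bP$ and $\bP$ is prime, $Z'\notin\bP$. Therefore $\cx(Z')\geq c$. By Lemma~\ref{L:N}(a),
\[
W_R(Z')\subseteq W_R(Z)\subseteq D .
\]
As $D$ is irreducible of dimension at most $c-1$, equation \eqref{E:cx} forces $W_R(Z')=W_R(Z)=D$. But $Z'\in\bigcap_\theta\theta(\bP')$, so (ii) gives $Z\in\bP'$. This contradiction proves the claim.

(3) Since $\bP$ is prime and $\Theta$ is finite, $\theta(\bP')\subseteq\bP\subseteq\bP'$ for some $\theta$. As $\theta$ preserves inclusions, the ideals $\theta^j(\bP')$ decrease with $j$. By (i),
\[
\bP'\subseteq\theta^m(\bP')\subseteq\theta(\bP')\subseteq\bP .\qedhere
\]
\end{proof}

\section{Graded extensions and de-equivariantization}

In this section we prove Theorem~\ref{T:C} by verifying the hypotheses of Theorem~\ref{T:finite}. We use repeatedly that, if the spectrum conjecture holds for a category, then two of its objects with the same support $W_R$ generate the same ideal.

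\subsection{Tensor functors}
Let $F:\bT\to\bT'$ be a tensor functor whose right adjoint $F_*$ is exact. Then $F$ preserves projectives and $F_*$ preserves injectives, so they induce an adjoint pair of exact functors between the stable categories. Let $R'$ be the even cohomology ring of $\bT'$.

\begin{lemma}\label{L:transfer}
Suppose that the spectrum conjecture holds for $\bT$. If $Z,Z'\in\bT'$ and $W_{R'}(Z)=W_{R'}(Z')$, then
\[
Z\in\langle FF_*(Z'\otimes Z'^*)\rangle .
\]
\end{lemma}

\begin{proof}
Put $Y=F_*(Z\otimes Z^*)$ and $Y'=F_*(Z'\otimes Z'^*)$. Since $F$ is monoidal, the adjunction isomorphisms
\[
\Ext^\bullet(X,Y)\cong\Ext^\bullet(FX,Z\otimes Z^*)
\]
are $R$-linear. Let $g\in R$ be homogeneous of positive degree. If $F(g)$ is nilpotent on $Z$, then taking $X=Y$ shows that $g$ is nilpotent on $Y$. Conversely, if $g$ is nilpotent on $Y$, then taking $X=\unit$ shows that a power of $F(g)$ kills $\Ext^\bullet(\unit,Z\otimes Z^*)\cong\Ext^\bullet(Z,Z)$. So $W_R(Y)$ is determined by $W_{R'}(Z)$, and hence $W_R(Y)=W_R(Y')$. By hypothesis $Y\in\langle Y'\rangle$, and therefore $FY\in\langle FY'\rangle$.

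It remains to see that $Z\in\langle FY\rangle$. The morphism $\coev:F\unit=\unit\to Z\otimes Z^*$ factors through the counit $FY\to Z\otimes Z^*$. Thus $\id_Z=(\id_Z\otimes\ev)\circ(\coev\otimes\id_Z)$ factors through $FY\otimes Z$, and $Z$ is a direct summand of this object.
\end{proof}

\subsection{Proof of Theorem~\ref{T:C}(a)}
The stable category decomposes as $\bK=\bigoplus_\gamma\bK_\gamma$. The categories $\bT$ and $\bT_e$ have the same ring $R$, and an object of $\bT_e$ has the same support $W_R$ in both.

Suppose that the conjecture holds for $\bT_e$. Apply Lemma~\ref{L:transfer} to the inclusion $F:\bT_e\to\bT$, whose right adjoint is the projection onto $\bT_e$. The object $FF_*(Z'\otimes Z'^*)$ is a summand of $Z'\otimes Z'^*$. Hence $W_R(Z)=W_R(Z')$ implies $Z\in\langle Z'\rangle$, and Theorem~\ref{T:finite} applies to $\bT$ with $\Theta=\{\id\}$.

Conversely, suppose that the conjecture holds for $\bT$. For $\gamma\in\Gamma$ and an ideal $\bI$ of $\bK_e$, define the ideal
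\[
\theta_\gamma(\bI)=\{X\in\bK_e: U\otimes X\otimes U'\in\bI\text{ for all }U\in\bK_\gamma,\ U'\in\bK_{\gamma^{-1}}\}.
\]
These maps need not define an action of $\Gamma$, since $\bK_\gamma$ may vanish. They do preserve inclusions, and $\bI\subseteq\theta_\gamma^m(\bI)$ whenever $\gamma^m=e$. This is property (i) of Theorem~\ref{T:finite}.

For (ii), let $Z,Z'\in\bK_e$ have the same support $W_R$. Then $Z$ lies in the ideal of $\bK$ generated by $Z'$. Projecting onto $\bK_e$, we get
\[
Z\in\thick\big(U\otimes Z'\otimes U':\gamma\in\Gamma,\ U\in\bK_\gamma,\ U'\in\bK_{\gamma^{-1}}\big).
\]
So $Z'\in\bigcap_\gamma\theta_\gamma(\bI)$ implies $Z\in\bI$, and the conjecture holds for $\bT_e$. \qed

\subsection{Proof of Theorem~\ref{T:C}(b)}
We recall the setting, cf.\ \cite[Section 8.23]{EGNO} for the case of finite groups. We are given a braided tensor functor from $\Rep\Gamma$ to the Drinfeld center of $\bT$, whose composition with the forgetful functor is fully faithful. The coordinate algebra $\mathcal O=\mathcal O(\Gamma)$, on which $\Gamma$ acts by left translation, becomes a commutative algebra in the center. The de-equivariantization $\bT_\Gamma$ is the category of right $\mathcal O$-modules in $\bT$. The functor
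\[
F:\bT\to\bT_\Gamma,\qquad F(X)=X\otimes\mathcal O,
\]
is a tensor functor, and its right adjoint $F_*$ is the forgetful functor, which is exact. Right translation by $\gamma\in\Gamma(\kk)$ is an automorphism of $\mathcal O$ as an algebra in the center. Twisting modules by these automorphisms gives an action of the finite group $\Gamma(\kk)$ on $\bT_\Gamma$ by tensor autoequivalences.

\begin{lemma}\label{L:filt}
For $Z\in\bT_\Gamma$, the object $FF_*(Z)$ has a finite filtration whose subquotients are of the form $\gamma(Z)$ with $\gamma\in\Gamma(\kk)$.
\end{lemma}

\begin{proof}
We have $FF_*(Z)=Z\otimes_{\mathcal O}(\mathcal O\otimes\mathcal O)$. The morphism $\Gamma\times\Gamma\to\Gamma$, $(x,y)\mapsto x^{-1}y$, is flat and is invariant under simultaneous left translation. Choose a maximal chain of ideals in the coordinate algebra of the target, and pull it back along this morphism. This gives a filtration of $\mathcal O\otimes\mathcal O$ by sub-bimodules in $\Rep\Gamma$. Each subquotient is the coordinate algebra of a fiber $\{y=x\gamma\}$ with $\gamma\in\Gamma(\kk)$, that is, the bimodule $\mathcal O$ twisted on one side by $\gamma$.

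The category of left $\mathcal O$-modules in $\Rep\Gamma$ is equivalent to the category of vector spaces, so the filtration splits as a filtration of left modules. Applying $Z\otimes_{\mathcal O}-$ therefore gives the required filtration.
\end{proof}

Let $\Theta$ be the set of permutations of the ideals of $\underline{\bT_\Gamma}$ induced by $\Gamma(\kk)$. Property (i) of Theorem~\ref{T:finite} is clear. For (ii), let $Z'$ lie in the $\Gamma(\kk)$-stable ideal $\bJ=\bigcap_\gamma\gamma(\bI)$. By Lemma~\ref{L:filt}, $FF_*(Z'\otimes Z'^*)\in\bJ$. If $Z$ has the same support as $Z'$, then $Z\in\bJ\subseteq\bI$ by Lemma~\ref{L:transfer}. Hence the conjecture holds for $\bT_\Gamma$. \qed

\subsection{Proof of Theorem~\ref{T:C}(c)}
Now $\Gamma$ is a finite group of invertible order, and $\bT$ is the equivariantization of $\bT'=\bT_\Gamma$. Every $X\in\bT$ is a summand of $F_*F(X)=X\otimes\mathcal O$, and every $U\in\bT'$ is a summand of $FF_*(U)=\bigoplus_\gamma\gamma(U)$. Moreover $\Ext^\bullet(X,Y)=\Ext^\bullet(FX,FY)^\Gamma$, and in particular $R=(R')^\Gamma$.

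Let $Z,Z'\in\bT$ satisfy $W_R(Z)=W_R(Z')$. An element of $R$ is nilpotent on $Z$ if and only if it is nilpotent on $FZ$. So $W_R(Z)$ is the image of $W_{R'}(FZ)$ in $\Proj R=(\Proj R')/\Gamma$. The set $W_{R'}(FZ)$ is $\Gamma$-stable, and is therefore determined by this image. Hence $W_{R'}(FZ)=W_{R'}(FZ')$.

If the conjecture holds for $\bT'$, it follows that $FZ\in\langle FZ'\rangle$. Since every object of $\bT'$ is a summand of an object in the image of $F$, we obtain
\[
FZ\in\thick\big(F(X\otimes Z'\otimes Y):X,Y\in\bT\big).
\]
Applying $F_*$ gives $F_*F(Z)\in\langle Z'\rangle$, and so $Z\in\langle Z'\rangle$. By Theorem~\ref{T:finite} with $\Theta=\{\id\}$, the conjecture holds for $\bT$. \qed

\end{document}
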